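\documentclass[11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rad}{\mathcal R}
\newcommand{\fall}[2]{#1^{\underline{#2}}}

\begin{document}
\begin{frontmatter}
\title{Sharp Quadratic Growth of the Radius of Absolute Monotonicity of Balanced Rational Functions}
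\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $B_{s,p}$ be the optimal radius of absolute monotonicity among
approximations $P(z)/(1-z/b)^s$, $\deg P\le s$, of order $p$ to the
exponential. Ait-Haddou recently disproved the values conjectured by
L\'oczi and Ketcheson for $p=2,3$, obtained lower bounds linear in $s$, and
left the true growth open. We prove that both $B_{s,2}$ and $B_{s,3}$ equal
\[
\frac{(s+4)^2}{\pi^2}+O(1).
\]
For every $p\ge2$ we show that $B_{s,p}/s^2$ tends to a positive limit. The
limit is given by an extremal problem for compactly supported characteristic
functions, which we solve for $p\le7$. Distinct real poles give the same
limit. For $2\le p\le7$, complex poles multiply it by exactly $\pi^2$. In
particular, the optimal second-order radius over all rational functions of
degree $s$, once conjectured by van de Griend and Kraaijevanger to be $2s$,
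is asymptotic to $s^2$.
\end{abstract}
\end{frontmatter}

\section{Introduction and main results}\label{sec:intro}
Suppose that the stability function $\phi$ of a one-step method and all its
derivatives are nonnegative on $[-R,0]$. On linear problems the method then
preserves positivity and contractivity for steps up to $R$ times the forward
Euler limit. Once the order is at least two, $R$ is finite, and it is natural
to ask how fast the best $R$ grows with the degree $s$ of $\phi$.

For nonlinear problems the corresponding quantity is the SSP coefficient of a
Runge--Kutta method. Gottlieb et al.~\cite{GGH} have proved that it is at most
$2s$ for every $s$-stage method of order at least two, using a connection
with phase-type distributions; see also \cite{YZW}. That bound relies on sign
conditions on the internal stages. Here we consider the scalar function
alone, with no condition on the stages and no A-stability requirement.

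Van de Griend and Kraaijevanger~\cite{VGK} conjectured that the optimal
second-order radius in degree $s$ is $2s$. L\'oczi and Ketcheson~\cite{LK}
found a counterexample of degree three. For functions with a single repeated
pole they conjectured the values $2s$ at order two and $s-1+\sqrt{s^2-1}$ at
order three, and confirmed them for $s\le4$. Ait-Haddou~\cite{AH} disproved
both conjectures. In the notation defined below, he showed that $B_{5,2}=10$,
that $B_{s,2}>2s$ for $s\ge6$, and that
\begin{equation}\label{eq:AH}
B_{s,2}\ge2s+\lfloor s/7\rfloor,\qquad B_{s,3}\ge2s-1\quad(s\ge5).
\end{equation}
He left open the sharp asymptotic growth of $B_{s,p}$. We determine it for
every order, and it is quadratic.

We use the formulation of \cite{AH}, in which one looks for a law on the
nonnegative integers with a rational generating function and the first $p$
moments of a Poisson law. At order two this is a lattice analogue of the
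problem of concentrating a matrix-exponential distribution. Battagliola and
Peralta solved that continuous problem for real poles by means of Laguerre
polynomials~\cite{BP1}, and gave a construction with complex poles based on
damped periodic densities~\cite{BP2}. We use both works. Three further
ingredients are needed. The first is a comparison showing that positivity at
the integers, as opposed to the whole half-line, gains only a bounded amount.
The second is a scaling limit that handles all orders. The third is a sharp
lower bound for the measure of the support of a characteristic function,
which gives the upper bound for complex poles.

\begin{definition}
A real rational function $\phi$ is \emph{absolutely monotonic} on $[-r,0]$ if
it has no pole there and $\phi^{(j)}\ge0$ there for all $j\in\Nzero$. Let
$\rad(\phi)$ be the supremum of such $r$. Let $\Pi_{s,p}$ consist of the real
rational functions with numerator and denominator of degree at most $s$ and
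$\phi(z)-e^z=O(z^{p+1})$ as $z\to0$. Let $\mathcal D_{s,p}$ consist of its
members with only real poles, and $\mathcal B_{s,p}$ of its members of the
form $P(z)/(1-z/b)^s$ with $b>0$ and $\deg P\le s$. The suprema of $\rad$
over $\mathcal B_{s,p}$, $\mathcal D_{s,p}$ and $\Pi_{s,p}$ are denoted by
\[
B_{s,p}\le D_{s,p}\le R_{s,p}.
\]
Empty suprema are zero.
\end{definition}

\begin{definition}
For $p\ge2$, let $\tau_p$ be the infimum of the $T>0$ for which some
probability law on $\R$ has the first $p$ moments of the standard normal law
and a characteristic function vanishing outside $[-T,T]$.
\end{definition}

\begin{theorem}\label{thm:main}
The optimal radii have the following behaviour.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an absolute constant $C$ such that, for every $s\in\N$,
\begin{equation}\label{eq:main}
\frac{(s+4)^2}{\pi^2}-8\le B_{s,3}\le B_{s,2}\le\frac{(s+4)^2}{\pi^2}+C.
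\end{equation}
\item For every $p\ge2$ we have $0<\tau_p<\infty$ and
\[
\lim_{s\to\infty}\frac{B_{s,p}}{s^2}
=\lim_{s\to\infty}\frac{D_{s,p}}{s^2}=\frac1{\tau_p^2}.
\]
\item We have $\tau_{2m}=\tau_{2m+1}$ for every $m\in\N$, and
\[
\tau_2=\pi,\qquad\tau_4=\frac{2\pi}{\sqrt3},\qquad
\tau_6=\frac{\pi}{\sqrt\vartheta},
\]
where $\vartheta\approx0.4068$ is the only real zero of
$225v^3-259v^2+105v-15$.
\item For every $p\ge2$, $R_{s,p}=O(s^2)$ and
$\liminf_{s\to\infty}R_{s,p}/s^2\ge\pi^2/\tau_p^2$. For $2\le p\le7$,
\[
\lim_{s\to\infty}\frac{R_{s,p}}{s^2}=\frac{\pi^2}{\tau_p^2}.
\]
In particular, $R_{s,2}\sim R_{s,3}\sim s^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The lower bound in \eqref{eq:main} exceeds all the lower bounds of \cite{AH}
as soon as $s\ge17$. For $s=100$ it gives $B_{100,3}>1087$, while
\eqref{eq:AH} gives $214$ at order two and $199$ at order three. The value
$\tau_2=\pi$ is a classical result of Bohman~\cite{Bo}; see also \cite{EGR}.
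\end{remark}

\medskip
\noindent\textbf{Notation.}
We write $\fall xj=x(x-1)\cdots(x-j+1)$, and $|E|$ is the Lebesgue measure of
$E\subset\R$. We put
\[
\mathcal E_s=\{\Omega(x)e^{-\gamma x}:\Omega\in\R[x],\ \deg\Omega\le s-1,\
\gamma>0\},\qquad \delta=\tanh^2\frac{\pi}{s+4}.
\]
Note that $1/\delta\le1+(s+4)^2/\pi^2$. The letters $c$ and $C$ denote
positive constants that do not depend on $s$ and may change from line to
line.

\section{Positive generating functions and Laguerre densities}\label{sec:pgf}
The first lemma is essentially \cite[Lemmas~2.1 and~5.1]{AH}.

\begin{lemma}\label{lem:pgf}
Let $r>0$ and $F(w)=\phi(r(w-1))$. Then $\phi$ lies in $\Pi_{s,p}$ and is
absolutely monotonic on $[-r,0]$ if and only if $F$ is rational of degree at
most $s$ and $F(w)=\E[w^X]$ for an $\Nzero$-valued random variable $X$ with
\[
\E[\fall Xj]=r^j\qquad(1\le j\le p),
\]
that is, with the first $p$ moments of the Poisson law of mean $r$. In this
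case $F$ has no pole in $|w|\le1$, and $\phi\in\mathcal B_{s,p}$ if and only
if there is $f\in\mathcal E_s$ with $\Prob(X=k)=f(k)$ for all $k\ge1$.
\end{lemma}
\begin{proof}
If $\phi$ is absolutely monotonic on $[-r,0]$, then $F$ has nonnegative
Taylor coefficients and no pole in $[0,1]$. By Pringsheim's theorem its
radius of convergence exceeds one. Conversely, a rational probability
generating function is bounded in the unit disc, and all its derivatives are
nonnegative on $[0,1]$. The order conditions read $F^{(j)}(1)=r^j$ for
$0\le j\le p$. Finally, put $e^\gamma=1+b/r$. The functions
$P(r(w-1))/(1-e^{-\gamma}w)^s$ with $\deg P\le s$ are spanned by $1$ and the
functions $(1-e^{-\gamma}w)^{-j}$, $1\le j\le s$, whose coefficients are
$\binom{k+j-1}{j-1}e^{-\gamma k}$.
\end{proof}

We call $r$ \emph{feasible} for a class if some member of the class is
absolutely monotonic on $[-r,0]$. Lattice laws will be obtained from
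densities by random rounding.

\begin{lemma}\label{lem:round}
Let $Z\ge0$ have density $f$, let $U$ be uniform on $[0,1)$ and independent
of $Z$, and put $X=\lfloor Z+U\rfloor$ and $\Delta=X-Z$. Then $|\Delta|<1$,
$\E[\Delta\mid Z]=0$, $\E[\Delta^2\mid Z]\le1/4$, and
\begin{equation}\label{eq:round}
\Prob(X=k)=\int_{-1}^1f(k+y)(1-|y|)\,dy\qquad(k\ge1).
\end{equation}
If $f\in\mathcal E_s$, the right side, as a function of $k$, lies in
$\mathcal E_s$ and has the same $\gamma$. If $f$ is a linear combination of
complex exponentials, the right side is a combination of the same ones.
\end{lemma}
\begin{proof}
All the assertions follow from $\Prob(X=k\mid Z)=\max\{0,1-|Z-k|\}$.
\end{proof}

Part (a) of the next lemma, and the density in part (b), are due to
Battagliola and Peralta~\cite{BP1}, as is the use of Sturm's theorem. We
include a short proof, since we also need the third moment and an explicit
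error term.

\begin{lemma}\label{lem:laguerre}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f\in\mathcal E_s$ is nonnegative on $[0,\infty)$, then for all
$M\in\R$
\[
\int_0^\infty\bigl((x-M)^2-\delta M^2\bigr)f(x)\,dx\ge0.
\]
\item For $s\ge14$, $\mathcal E_s$ contains a probability density on
$[0,\infty)$ with mean $1$, variance $1/\Lambda$ and third central moment
$2/\Lambda^2$, where $\Lambda\ge(s+4)^2/\pi^2-5.2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha\in\{0,1\}$ and $\nu=n+(\alpha+1)/2$. In the variable $y=\log x$,
the function $u=x^{\alpha/2}e^{-x/2}L_n^{(\alpha)}(x)$ satisfies
\cite[(5.1.2)]{Sz}
\begin{equation}\label{eq:ode}
u_{yy}+Vu=0,\qquad V=\nu^2-\frac{\alpha^2}4-\frac{(x-2\nu)^2}4.
\end{equation}
By Sturm's comparison theorem, any two zeros $x_1<x_2$ of $L_n^{(\alpha)}$
satisfy $\log(x_2/x_1)\ge\pi/\nu$. For $f=x^\alpha e^{-x}q^2$ write
$I_j=\int_0^\infty x^jf\,dx$. Integrating $(xPf)'$ gives, for every
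polynomial $P$,
\begin{equation}\label{eq:parts}
\int_0^\infty(xP)'f\,dx+\int_0^\infty Pq\,(2xq'+\alpha q-xq)\,
x^\alpha e^{-x}\,dx=0.
\end{equation}
Orthogonality below refers to the weight $x^\alpha e^{-x}$.

(a) After scaling, $\gamma=1$. A polynomial that is nonnegative on
$[0,\infty)$ is a sum of terms $x^\alpha q^2$ of no larger degree
\cite[\S1.21]{Sz}. It therefore suffices to prove
$I_1^2\le(1-\delta)I_0I_2$ when $2\deg q+\alpha\le s-1$. Fix $\alpha$, let
$q$ maximize $I_1^2/(I_0I_2)$, and put $d=\deg q$ and
$P=x^2-2(I_2/I_1)x+I_2/I_0$. The first variation in $q$ shows that $Pq$ is
orthogonal to all polynomials of degree at most $d$. Since
$\int(xP)'f=3I_2-4I_2+I_2=0$, \eqref{eq:parts} shows that $Pq$ is orthogonal
to $xq$ as well. Hence $Pq$ is a multiple of $L^{(\alpha)}_{d+2}$, for which
$2\nu\le s+4$. If $x_1<x_2$ are the zeros of $P$, then
\[
\frac{I_0I_2}{I_1^2}=\frac{(x_1+x_2)^2}{4x_1x_2}
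=\cosh^2\Bigl(\frac12\log\frac{x_2}{x_1}\Bigr)
\ge\cosh^2\frac\pi{s+4}=\frac1{1-\delta}.
\]

(b) Choose $n$ and $\alpha$ with $2n+\alpha=s+3$, so that
$\nu=(s+4)/2\ge9$. Put $\epsilon=\pi/\sqrt{\nu^2-12}$. The interval
$|x-2\nu|\le2\nu\tanh\epsilon$ has length $2\epsilon$ in the variable $y$. On
it $V\ge\nu^2-\frac14-\nu^2\epsilon^2>\nu^2-12$, because
$\nu^2\epsilon^2\le81\pi^2/69<11.6$. By Sturm's theorem, $L_n^{(\alpha)}$ has
two zeros with $0<\log(x_2/x_1)\le\epsilon$. Take $P=(x-x_1)(x-x_2)$ and
$q=L_n^{(\alpha)}/P$, and scale $f\in\mathcal E_s$ so that $I_0=1$.
Orthogonality and \eqref{eq:parts} give
$\int Pf=\int xPf=\int(xP)'f=0$, whence
\[
I_1=\frac{2x_1x_2}{x_1+x_2},\qquad I_2=x_1x_2,\qquad
I_3=(x_1+x_2)I_2-x_1x_2I_1.
\]
After rescaling to mean one, the second and third moments are $1+1/\Lambda$
and $(1+1/\Lambda)(1+2/\Lambda)$, where
$1/\Lambda=\sinh^2(\frac12\log(x_2/x_1))$. This gives the stated central
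moments. Since $1/\sinh^2t\ge1/t^2-1/3$, we obtain
$\Lambda\ge(4\nu^2-48)/\pi^2-1/3\ge(s+4)^2/\pi^2-5.2$.
\end{proof}

\section{Orders two and three}\label{sec:two}
\subsection{A third-order construction}
We round the density of Lemma~\ref{lem:laguerre}(b) and then add an atom at
zero, a device taken from \cite[Lemma~2.3]{AH}.

\begin{proposition}\label{prop:lower}
For every $s\in\N$ we have $B_{s,3}\ge(s+4)^2/\pi^2-8$.
\end{proposition}
\begin{proof}
The right side is negative for $s\le4$ and less than $2s-1$ for
$5\le s\le13$. By \eqref{eq:AH} we may assume $s\ge14$, and then
$\Lambda>27$. For $\Lambda-2\le M\le\Lambda$, let $Z$ have the density of
Lemma~\ref{lem:laguerre}(b) dilated to mean $M$, and round it to
$X=Z+\Delta$. Then $\E[X]=M$. Put $d=M-\Var[X]$ and $\mu_3=\E[(X-M)^3]$. Both
depend continuously on $M$, and
\[
d=\frac{M(\Lambda-M)}\Lambda-\E[\Delta^2],\qquad
\mu_3=\frac{2M^3}{\Lambda^2}+3\E[(Z-M)\Delta^2]+\E[\Delta^3].
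\]
As $\Var[Z]\le M$ and $M>25$, the last two terms of $\mu_3$ have sum at most
$\frac34\sqrt M+\frac14\le M/5$ in modulus. Hence $1.5M\le\mu_3\le2.2M$. Also
$d\le2$ throughout, $d\ge1.6$ at $M=\Lambda-2$, and $d\le0$ at $M=\Lambda$.

The factorial moments $a_j=\E[\fall Xj]$ satisfy $a_1=M$, $a_2=M^2-d$ and
\begin{equation}\label{eq:defect}
a_1a_3-a_2^2=M(\mu_3-M)-d\,(M^2-3M+d).
\end{equation}
At $M=\Lambda-2$ the right side is at most $1.2M^2-1.6(M^2-3M)<0$. At the
first zero of $d$ it is positive. So \eqref{eq:defect} vanishes at some $M$
where $0<d\le2$. For this $M$ put
\[
\theta=a_2/a_1^2\in(0,1),\qquad r=a_2/a_1=M-d/M.
\]
Then $\theta a_j=r^j$ for $j=1,2,3$. By Lemmas~\ref{lem:pgf}
and~\ref{lem:round}, the generating function $1-\theta+\theta\,\E[w^X]$ shows
that $r$ is feasible for $\mathcal B_{s,3}$. Finally,
$r\ge\Lambda-2.08>(s+4)^2/\pi^2-8$.
\end{proof}

\subsection{The second-order upper bound}
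We first record a bound that loses a factor of two. The passage to continuous
time in its proof also appears in \cite{AH,GGH}.

\begin{lemma}\label{lem:crude}
If $r$ is feasible for $\mathcal B_{s,2}$, then $\delta(r+2)\le2$. In
particular $r\le2(s+4)^2/\pi^2$.
\end{lemma}
\begin{proof}
Take $X$ and $f$ from Lemma~\ref{lem:pgf}, and let $Z$ be a sum of $X$
independent standard exponential variables. Then $\E[Z]=r$ and $\Var[Z]=2r$.
Apart from an atom at zero, $Z$ has the density
$\sum_{k\ge1}f(k)x^{k-1}e^{-x}/(k-1)!$, which lies in $\mathcal E_s$.
Lemma~\ref{lem:laguerre}(a) gives $\E[(Z-M)^2]\ge\delta M^2$. For $M=r+2$ the
left side equals $2M$.
\end{proof}

The loss is removed by the following lattice form of
Lemma~\ref{lem:laguerre}(a), which is proved in \ref{app:lattice}.

\begin{theorem}\label{thm:lattice}
For every $A\ge1$ there are $C$ and $s_0$ with the following property. Let
$s\ge s_0$, let $f=\Omega(x)e^{-\gamma x}\in\mathcal E_s$ with
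$1/A\le\gamma s\le A$, and let $0<M\le As^2$. Suppose that
\[
0\le f(j)\le\frac{Aj^2}{s^4}\quad(j\ge1),\qquad
\sum_{j\ge1}f(j)\le1,\qquad\sum_{j\ge1}(j-M)^2f(j)\le As^2.
\]
Then
\[
S:=\sum_{j\ge1}\bigl((j-M)^2-\delta M^2\bigr)f(j)\ge-C.
\]
\end{theorem}

\begin{proof}[Proof of part \textup{(i)} of Theorem~\ref{thm:main}]
Only the last inequality remains. Let $r$ be feasible for $\mathcal B_{s,2}$,
with $F$, $X$ and $\gamma$ as in Lemma~\ref{lem:pgf}. By
Lemma~\ref{lem:crude} we may assume that $s$ is large and that
$s^2/\pi^2\le r\le2/\delta$.

We first locate the pole. The Bernstein inequality for rational
functions~\cite{LMR} states the following. If $F=P(w)/(1-\eta w)^s$ with
$\deg P\le s$ and $0<\eta<1$, and $|F|\le1$ on the unit circle, then
$|F'(w)|\le s(1-\eta^2)/|w-\eta|^2$ there. Apply it with $\eta=e^{-\gamma}$
at $w=e^{i\theta}$, where $\theta=r^{-1/2}$. Since
\[
|F'(e^{i\theta})|\ge r\,\E[\cos\theta(X-r)]-\E|X-r|
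\ge\frac r2-\sqrt r\ge\frac r4,
\]
we get
\[
\frac r{4s}\le\frac{\sinh\gamma}{\cosh\gamma-\cos\theta}
\le\min\{\coth(\gamma/2),\,3r\sinh\gamma\}.
\]
Thus $c\le\gamma s\le C$.

Next we discard the excess mass near the origin. Choose the integer
$K\in[0,r/2]$ that maximizes $r^2\Prob(X\le K)-16K$, and put
$\rho=\Prob(X\le K)$. Comparison with $K=0$ and Chebyshev's inequality give
\[
16K\le r^2\rho\le4r,
\]
so $K\le r/4$. By maximality, $r^2\Prob(X=K+j)\le16j$ for $1\le j\le r/4$.
For $j>r/4$ we have $r^2<16j^2$. Hence $f(j)=\Prob(X=K+j)$ satisfies
$f(j)\le16j^2/r^2$ for all $j\ge1$. Theorem~\ref{thm:lattice} therefore
applies to $f$ and $M=r-K$ with an absolute constant $A$, and $S\ge-C$.

On the other hand, $|X-r|\ge3r/4$ when $X\le K$. Using $\delta r\le2$ and
$\delta\le1/16$, we find
\[
S\le r-\tfrac9{16}r^2\rho-\delta(r-K)^2(1-\rho)
\le r-\delta r^2+4K-\tfrac12r^2\rho\le r-\delta r^2.
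\]
So $\delta r^2-r\le C$. As $\delta r\ge c$, it follows that
$r\le1/\delta+C\le(s+4)^2/\pi^2+C$.
\end{proof}

\section{Arbitrary order}\label{sec:general}
In this section $p\ge2$ is fixed and $m=\lfloor p/2\rfloor$. Let $\mathcal N$
be the standard normal law and $g\in\R^{p+1}$ its vector of moments of orders
$0,\dots,p$. We call a probability law \emph{$m$-admissible} if its moments
of order less than $2m$ equal those of $\mathcal N$, and its moment of order
$2m$ is at most that of $\mathcal N$.

\subsection{The limit problem}
Let $\mathcal H_T$ be the set of functions $h(x)=\int\psi(t)e^{itx}\,dt$ with
complex-valued $\psi\in C_c^\infty(-T/2,T/2)$. Let
$\mathcal C_T\subset\R^{p+1}$ be the convex cone of moment vectors of finite
sums of functions $|h|^2$ with $h\in\mathcal H_T$.

\begin{lemma}\label{lem:cone}
The number $\tau_p$ is finite. It equals the infimum of the $T$ for which
some $m$-admissible law has a characteristic function vanishing outside
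$[-T,T]$. In particular $\tau_{2m}=\tau_{2m+1}$. For every $T>\tau_p$, the
vector $g$ is interior to $\mathcal C_T$.
\end{lemma}
\begin{proof}
If $g\in\mathcal C_T$, then $\tau_p\le T$, since the Fourier transform of
$|h|^2$ vanishes outside $[-T,T]$. If $g$ is not interior to $\mathcal C_T$,
separation gives a real polynomial $P\ne0$ of degree at most $p$ with
\begin{equation}\label{eq:sep}
\int P|h|^2\,dx\ge0\quad(h\in\mathcal H_T),\qquad\int P\,d\mathcal N\le0.
\end{equation}
Suppose that this happened for every $T$. A limit of normalized polynomials
would then satisfy \eqref{eq:sep} for all $T$ at once. Letting $|h|^2$
concentrate at an arbitrary point, we would get $P\ge0$, which contradicts
the second inequality. Hence $\tau_p<\infty$.

Now let $\mu$ be $m$-admissible, with characteristic function $\varphi$
vanishing outside $[-T_0,T_0]$, and let $T>T_0$. It remains to show that
\eqref{eq:sep} is impossible. Assume that it holds. Translating $h$ to
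$\pm\infty$ shows that $P$ has even degree and a positive leading
coefficient. Therefore $\deg P\le2m$ and
$\int P\,d\mu\le\int P\,d\mathcal N\le0$.

By the theorem of Boas, Kac and Krein (see \cite{EGR}), $\mu$ has a density
$|h_1|^2$, where $h_1$ is the Fourier transform of an $L^2$ function
supported in $[-T_0/2,T_0/2]$. Take $h_0\in\mathcal H_{T-T_0}$ with
$\int|h_0|^2=1$. Then $h_1(x)h_0(x-y)$ lies in $\mathcal H_T$ for each $y$,
so
\[
G(y)=\int|h_0(x-y)|^2P(x)\,d\mu(x)\ge0.
\]
Since $\int G=\int P\,d\mu\le0$, we have $G=0$. Taking Fourier transforms
gives $P(-i\,d/dt)\varphi=0$ near $t=0$, so $\varphi$ is analytic at the
origin. A characteristic function that is analytic at the origin is analytic
on all of $\R$ \cite[Theorem~7.1.1]{Lu}. This contradicts the compactness of
its support.
\end{proof}

\subsection{Two constructions}
Part (b) below adapts the damped periodic densities of \cite{BP2}, where the
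variance alone is controlled.

\begin{lemma}\label{lem:approx}
Let $h\in\mathcal H_T$ and $0<\epsilon\le1$. There are functions
$f_\sigma\ge0$ on $[0,\infty)$ with
\[
\lim_{\sigma\to\infty}\int_0^\infty(x-\sigma)^jf_\sigma(x)\,dx
=\int_\R x^j|h(x)|^2\,dx\qquad(0\le j\le p),
\]
and they can be chosen of either of the following forms:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f_\sigma=\Omega(x)e^{-Tx}$ with $\deg\Omega<T\sigma$;
\item a linear combination of at most $1+(1+\epsilon)T\sigma/\pi$ decaying
complex exponentials, which do not depend on $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $a=T/2$, and expand $h(x-\sigma)=\sum c_n\ell_n(x)$ in the
orthonormal basis $\ell_n(x)=\sqrt TL_n(Tx)e^{-ax}$ of $L^2(0,\infty)$. From
$\int_0^\infty L_n(y)e^{-\lambda y}\,dy=(\lambda-1)^n\lambda^{-n-1}$ we get
\[
c_n=(-1)^n\sqrt T\int\frac{\psi(t)}{a-it}\,e^{in\Phi(t)}\,dt,\qquad
\Phi(t)=2\arctan\frac ta-\frac{\sigma t}n.
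\]
For $n\ge a\sigma$ we have $\Phi'\ge2a/(a^2+t^2)-1/a\ge c$ on the support of
$\psi$, and the higher derivatives of $\Phi$ do not depend on $n$ or
$\sigma$. Repeated integration by parts gives $|c_n|\le C_Nn^{-N}$ for every
$N$, uniformly in $\sigma\le n/a$. The three-term recurrence gives
$\|x^j\ell_n\|_2\le C_j(n+1)^j$. Hence
\[
\Bigl\|(1+|x-\sigma|)^p\sum_{n\ge a\sigma}c_n\ell_n\Bigr\|_2\to0,
\]
and $f_\sigma=|\sum_{n<a\sigma}c_n\ell_n|^2$ has the required properties.

(b) Put $f=|h|^2$, $L=(1+\epsilon)\sigma$, $K=2p+4$ and
$\lambda=K\sigma^{-1}\log\sigma$, and define
\[
f_\sigma(\sigma+y)=e^{-\lambda y}\sum_{l\in\Z}f(y-lL),\qquad y\ge-\sigma.
\]
By Poisson summation, the sum is a trigonometric polynomial with frequencies
$2\pi k/L$, $|k|<TL/(2\pi)$. So $f_\sigma$ has the stated form. For
$\sigma\ge e$ and $y\ge-\sigma$ we have $e^{-\lambda y}\le(e+|y|)^K$. As $f$
is a Schwartz function, the moments of the term $l=0$ converge to those of
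$f$ by dominated convergence. On $[-\sigma,\sigma/2]$ the other terms have
sum $O(\sigma^{-N})$ for every $N$, so they are negligible there. On
$[\sigma/2,\infty)$ their sum is bounded, and
$\int_{\sigma/2}^\infty y^pe^{-\lambda y}\,dy=O(\sigma^{p+1-K/2})\to0$.
\end{proof}

\begin{proposition}\label{prop:liminf}
We have $\liminf_{s\to\infty}B_{s,p}/s^2\ge1/\tau_p^2$ and
$\liminf_{s\to\infty}R_{s,p}/s^2\ge\pi^2/\tau_p^2$.
\end{proposition}
\begin{proof}
Let $T>\tau_p$. By Lemma~\ref{lem:cone}, $g$ is a combination, with strictly
positive coefficients, of $p+1$ linearly independent vectors of
$\mathcal C_T$. In the sums that define these vectors, replace each $|h|^2$
by the measure $f_\sigma(x)\,dx$. Dilate by the factor $\sigma$ and round as
in Lemma~\ref{lem:round}, which applies to finite measures by linearity. We
obtain $p+1$ nonnegative measures on $\Nzero$. Their moment vectors in the
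variable $(k-\sigma^2)/\sigma$ converge to the chosen vectors, because
rounding moves this variable by less than $1/\sigma$.

In the same variable, the moment vector of the Poisson law of mean $\sigma^2$
converges to $g$. For large $\sigma$, some positive combination of our
measures is therefore a probability law with exactly the first $p$ Poisson
moments. With construction (a) and $\sigma=s/T$, Lemma~\ref{lem:pgf} shows
that $\sigma^2$ is feasible for $\mathcal B_{s,p}$. With construction (b) and
$\sigma=\pi(s-1)/((1+\epsilon)T)$, the probabilities for $k\ge1$ are a
combination of at most $s$ geometric sequences. The generating function then
has degree at most $s$, and $\sigma^2$ is feasible for $\Pi_{s,p}$. Now let
$T\downarrow\tau_p$ and $\epsilon\downarrow0$.
\end{proof}

\subsection{Upper bounds}
\begin{proposition}\label{prop:limsup}
Let $T>0$, and suppose that $s^2/T^2$ is feasible for $\Pi_{s,p}$ for
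infinitely many $s$. Then there is an $m$-admissible law whose characteristic
function $\varphi$ satisfies
\begin{equation}\label{eq:measure}
|\{\varphi\ne0\}|\le2\pi T.
\end{equation}
If the same holds for $\mathcal D_{s,p}$, then $\varphi$ can be chosen to
vanish outside $[-T,T]$.
\end{proposition}
\begin{proof}
Put $\sigma=s/T$ and take $F$ and $X$ from Lemma~\ref{lem:pgf} with
$r=\sigma^2$. The variable $(X-\sigma^2)/\sigma$ has characteristic function
\[
\varphi_s(t)=e^{-i\sigma t}F(e^{it/\sigma}),
\]
and its first $p$ moments converge to those of $\mathcal N$. By tightness,
$\varphi_s\to\varphi$ locally uniformly along a subsequence. The limit law is
$m$-admissible by uniform integrability and Fatou's lemma.

The rational function $F(w)-F(1/w)$ has degree at most $2s$, and it is
nonzero because its derivative at $1$ is $2r$. Hence $F$ is real at no more
than $2s$ points of the unit circle. On a compact interval $I$ where
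$\varphi\ne0$, the argument of $F(e^{it/\sigma})=e^{i\sigma t}\varphi_s(t)$
increases by $\sigma|I|+O(1)$. So this function is real at least
$\sigma|I|/\pi-O(1)$ times on $I$. For finitely many disjoint such intervals
we conclude that $\sum|I|\le2\pi T$, which proves \eqref{eq:measure}.

Suppose now that the poles are real. Then $F=P(w)/\prod_{j=1}^s(1-\eta_jw)$
with $-1<\eta_j<1$ and $\deg P\le s$. Put
$\beta_\eta(w)=(w-\eta)/(1-\eta w)$. Since $|F|\le1$ on the unit circle, the
maximum principle gives $|F|\le\prod|\beta_{\eta_j}|$ for $|w|\ge1$. For
$w=e^\xi$ and $\xi=\rho+i\theta$,
\[
\frac d{d\xi}\log\beta_\eta=\frac{1-\eta^2}{1+\eta^2-2\eta\cosh\xi},
\]
and direct expansion gives
\[
|1+\eta^2-2\eta\cosh\xi|^2
=(1-\eta^2)^2\sin^2\theta+\bigl((1+\eta^2)\cos\theta-2\eta\cosh\rho\bigr)^2.
\]
The logarithmic derivative thus has modulus at most $1/\sin\theta$ for
$0<\theta<\pi$. Integration in $\rho$ yields
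$|F(e^{\rho+i\theta})|\le e^{s\rho/\sin\theta}$ for $\rho\ge0$.

Fix $T<t_1<t_2$. For large $s$, $t\in[t_1,t_2]$ and $y\ge0$, we obtain
\[
|\varphi_s(t-iy)|\le
\exp\Bigl(-\sigma y\Bigl(1-\frac T{\sigma\sin(t/\sigma)}\Bigr)\Bigr)
\le e^{-c\sigma y}.
\]
Cauchy's theorem on this half-strip gives
$|\int_{t_1}^{t_2}\varphi_s\,dt|\le2/(c\sigma)\to0$. Therefore $\varphi$
vanishes on $(T,\infty)$, and by symmetry on $(-\infty,-T)$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:cone}, the last assertion gives
$\limsup D_{s,p}/s^2\le1/\tau_p^2$. Together with
Proposition~\ref{prop:liminf} and the bound $\tau_p\ge\tau_2=\pi$ proved
next, this establishes part~(ii) of Theorem~\ref{thm:main}.
\end{remark}

\section{Explicit constants and unrestricted poles}\label{sec:constants}
The set in \eqref{eq:measure} need not be an interval. We show that for
$m\le3$ nothing is gained by scattering it. Put $T_1=\pi$, $T_2=2\pi/\sqrt3$
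and $T_3=\pi/\sqrt\vartheta$. The cubic that defines $\vartheta$ is strictly
increasing, since its derivative has negative discriminant.

\begin{proposition}\label{prop:support}
Let $m\in\{1,2,3\}$. The characteristic function $\varphi$ of every
$m$-admissible law $\mu$ satisfies $|\{\varphi\ne0\}|\ge2T_m$. For some
$m$-admissible law, $\varphi$ vanishes outside $[-T_m,T_m]$.
\end{proposition}
\begin{proof}
Assume that $\{\varphi\ne0\}$ has finite measure. Then $\varphi\in L^1$, so
$\mu$ has a density $f$. Call $t>0$ \emph{flat} if $\varphi^{(j)}(t)=0$ for
$0\le j\le2m$, and let $G$ be the set of $t>0$ that are not flat. A zero of
$\varphi$ that is not flat is an isolated zero of some $\varphi^{(j)}$, so
there are only countably many. Hence $|\{\varphi\ne0\}|=2|G|$.

\emph{Step 1: no $t<T_m/2$ is flat.} For $m=1$, the inequality
$\cos u\ge\pi/4-u^2/\pi$ gives $\re\varphi(t)>0$ for $t<\pi/2$.

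For $m=2,3$, let $H$ be the Hermite polynomial $x^2-1$ or $x^3-3x$, so that
$\int H^2\,d\mu\le m!$. Let $q_u$ be the polynomial of degree less than $m$
that interpolates $e^{iux}$ at the zeros of $H$. Its coefficient of
$x^{m-1}$ is $k(u)=i\sin u$ for $m=2$, and $k(u)=(\cos\sqrt3u-1)/3$ for
$m=3$. We have $\partial_uq_u=ixq_u-ik(u)H$, since both sides have degree
less than $m$ and agree at the zeros of $H$. Integrating
$\partial_u(e^{-iux}q_u)$ gives
\[
\|1-e^{-iux}q_u\|_{L^2(\mu)}\le d(u):=\sqrt{m!}\int_0^u|k(v)|\,dv.
\]
Let $\mathcal P$ be the space of complex polynomials of degree less than $m$.
The function $1$ lies within distance $d(u)$ of $e^{-iux}\mathcal P$ and, by
conjugation, of $e^{iux}\mathcal P$. If $2u$ is flat, these two spaces are
orthogonal in $L^2(\mu)$, and Bessel's inequality gives $2(1-d(u)^2)\le1$.
However, $d$ is increasing, and
\[
d(1)^2=2(1-\cos1)^2<0.43\quad(m=2),\qquad
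d(\tfrac54)^2=\frac23\Bigl(\frac54-\frac{\sin(5\sqrt3/4)}{\sqrt3}\Bigr)^2<0.41
\quad(m=3).
\]
So flat points exceed $2>T_2/2$ and $5/2>T_3/2$, respectively.

\emph{Step 2: if $t,2t,3t,\dots$ are all flat, then $t\ge T_m$.} Put
$\lambda=2\pi/t$. For $j\le2m$, the periodic function
$\sum_l(x+l\lambda)^jf(x+l\lambda)$ has only one possibly nonzero Fourier
coefficient, the constant one. Thus for almost every $x$,
\[
\int P\,d\mu=\lambda\sum_{l\in\Z}P(x+l\lambda)f(x+l\lambda)
\qquad\text{whenever }\deg P\le2m.
\]
If $P\ge0$ on $x_0+\lambda\Z$, apply this to $P(\,\cdot-x+x_0)$ and let
$x\to x_0$. We get $\int P\,d\mu\ge0$, and so $\int P\,d\mathcal N\ge0$ if
$P$ is monic of degree $2m$. With $v=\lambda^2/4=\pi^2/t^2$, take
\[
P=x^2-v,\qquad P=x^2(x^2-4v),\qquad P=(x^2-v)(x^2-9v)(x^2-25v)
\]
for $m=1,2,3$. Each is nonnegative on $\lambda\Z$ or on
$\lambda(\Z+\frac12)$. Their normal means are $1-v$, $3-4v$ and
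$15-105v+259v^2-225v^3$. Hence $v\le1$, $v\le3/4$ and $v\le\vartheta$,
respectively.

\emph{Step 3: averaging.} Write $T=T_m$. By Step 2, every $t\in(T/2,T)$ has a
multiple in $G$. Therefore
\[
\frac T2\le\sum_{k\ge1}\bigl|\{t\in(T/2,T):kt\in G\}\bigr|
=\int_G\ \sum_{y/T<k<2y/T}\frac1k\ dy\le|G\cap(T/2,\infty)|.
\]
Indeed, the inner sum is empty for $y\le T/2$. Otherwise, if $k_0$ is its
least index, it has at most $k_0$ terms and so is at most one. By Step 1,
$(0,T/2)\subset G$. Thus $|G|\ge T$.

\emph{Step 4: attainment.} Let $\psi$ vanish outside $[-T_m/2,T_m/2]$ and be
given inside, for $m=1,2,3$, by
\[
\cos t,\qquad1+\cos\sqrt3t,\qquad
c_1\cos\omega t+c_3\cos3\omega t+c_5\cos5\omega t,
\]
where $\omega=\sqrt\vartheta$. To choose the $c_k$, put
\[
w_1=\frac{3-34\vartheta+225\vartheta^2}{192\vartheta^2},\quad
w_3=\frac{-3+26\vartheta-25\vartheta^2}{128\vartheta^2},\quad
w_5=\frac{3-10\vartheta+9\vartheta^2}{384\vartheta^2}.
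\]
Then $\sum_kw_k(k\omega)^{2j}=1,1,3,15$ for $j=0,1,2,3$, the last by the
definition of $\vartheta$. The numbers $\sqrt{w_1}\approx0.91$,
$3\sqrt{w_3}\approx1.21$ and $5\sqrt{w_5}\approx0.41$ satisfy the triangle
inequalities. So there are complex $c_k$ with $|c_k|^2=w_k$ and
$c_1-3c_3+5c_5=0$.

In all three cases $\psi^{(j)}$ vanishes at $\pm T_m/2$ for $j<m$. By
Plancherel's theorem, the even probability density proportional to
$|\int\psi e^{itx}dt|^2$ has $2j$-th moment
$\|\psi^{(j)}\|_2^2/\|\psi\|_2^2$ for $j\le m$. By orthogonality these ratios
are the normal moments. The characteristic function vanishes outside
$[-T_m,T_m]$.
\end{proof}

\begin{proof}[Proof of parts \textup{(iii)} and \textup{(iv)} of
Theorem~\ref{thm:main}]
Lemma~\ref{lem:cone} and Proposition~\ref{prop:support} give (iii). Let
$2\le p\le7$. If $s^2/T^2$ is feasible for $\Pi_{s,p}$ for infinitely many
$s$, then \eqref{eq:measure} and Proposition~\ref{prop:support} give
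$\tau_p\le\pi T$. Hence $\limsup R_{s,p}/s^2\le\pi^2/\tau_p^2$. For larger
$p$ we have $R_{s,p}\le R_{s,7}=O(s^2)$. The lower bound is in
Proposition~\ref{prop:liminf}.
\end{proof}

\begin{remark}
The same argument applies to laws on $[0,\infty)$ whose Laplace transform is
rational of degree at most $N$. Scale such a law to variance one and call its
mean $\sigma$. Its characteristic function is real at no more than $2N$
points, and limits of the centred laws are $1$-admissible. Hence
$\sigma\le(1+o(1))N$. With the construction of \cite{BP2}, this shows that
the least squared coefficient of variation among all matrix-exponential
distributions of order $N$ is asymptotic to $N^{-2}$.
\end{remark}

\section{Conclusions}
The radii $B_{s,2}$ and $B_{s,3}$ are now known up to a bounded error, and
$B_{s,p}$ and $D_{s,p}$ are known asymptotically for every $p$. For
unrestricted poles the asymptotics are known for $p\le7$. In all these
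classes the optimal scalar radius exceeds the nonlinear barrier $2s$ of
\cite{GGH} by a factor of order $s$.

We have not computed the constant $C$ in \eqref{eq:main}, and exact values
such as $B_{5,3}$ remain open. For $p\ge8$ we have no closed form for
$\tau_p$, and for $R_{s,p}$ we obtain the order of growth but not the sharp
constant.

\appendix
\section{Proof of Theorem~\ref{thm:lattice}}\label{app:lattice}
Here $s$ is large and all constants may depend on $A$. We first bound
$\Omega$ off the lattice. We then smooth it with a band-limited kernel, which
makes it almost nonnegative on $[0,\infty)$ and changes $S$ by a bounded
amount.

\subsection{Growth of $\Omega$}
\begin{lemma}\label{lem:growth}
For all $z\in\mathbb C$ we have $|\Omega(z)|\le Cs^{-4}e^{C\sqrt{|z|}}$.
\end{lemma}
\begin{proof}
Write $s^4\Omega(z)=\sum_{l<s}d_l\binom{z-1}l$. With $v=\zeta/(1+\zeta)$ and
$|v|<1$,
\[
Q(\zeta):=\sum_{l<s}d_l\zeta^{l+1}=s^4\sum_{j\ge1}\Omega(j)v^j.
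\]
Put $R=s/(8A)\ge2$. In the disc $|\zeta-R|\le R$ we have
$2\re\zeta\ge|\zeta|^2/R$. So $\epsilon=1-|v|^2$ satisfies
\[
\frac1\epsilon=1+\frac{|\zeta|^2}{1+2\re\zeta}\le1+\min\{R,|\zeta|^2\}.
\]
In particular $\epsilon\ge1/(2R)\ge4\gamma$, whence
$|v|e^\gamma\le e^{-\epsilon/4}$. Thus, in the disc,
\[
|Q(\zeta)|\le A\sum_{j\ge1}j^2e^{-j\epsilon/4}\le C\epsilon^{-3}
\le C(1+|\zeta|^2)^3.
\]
On the boundary circle,
$|\zeta-1|^2=1+|\zeta|^2(1-1/R)\ge(1+|\zeta|^2)/2$. The maximum principle,
applied outside the disc to $Q(\zeta)(\zeta-1)^{-6}(\zeta/R-1)^{-s}$, gives
$|Q(\zeta)|\le C|\zeta-1|^6(1+|\zeta|/R)^s$ there. Hence
$|Q(\zeta)|\le Ce^{C|\zeta|}$ in the whole plane.

Cauchy's estimate on $|\zeta|=l+1$ now gives $|d_l|\le C^{l+1}/l!$. Since
$|\binom{z-1}l|\le2^l(|z|^l+l^l)/l!$ and
$\sum x^l/(l!)^2\le e^{2\sqrt x}$, the lemma follows.
\end{proof}

\subsection{Smoothing}
We use the classical Ingham-type product
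\[
\kappa(y)=c_0\prod_{l\ge1}\Bigl(\frac{\sin a_ly}{a_ly}\Bigr)^2,\qquad
a_l=\tfrac12l^{-4/3},
\]
normalized by $\int\kappa=1$. It is even and nonnegative. The factors with
$l\le(|y|/4)^{3/4}$ are at most $1/4$, so
$\kappa(y)\le Ce^{-c|y|^{3/4}}$. Since $2\sum a_l<4$, its Fourier transform
is supported in $[-4,4]\subset(-2\pi,2\pi)$. Poisson summation therefore
gives
\begin{equation}\label{eq:smooth}
\widetilde\Omega(x):=\int_\R\Omega(x-y)\kappa(y)\,dy
=\sum_{k\in\Z}\Omega(k)\kappa(x-k),
\end{equation}
and $\widetilde\Omega$ is a polynomial of degree at most $s-1$. Put
\[
P(x)=(x-M)^2-\delta M^2,\qquad
J=\int_0^\infty P(x)\widetilde\Omega(x)e^{-\gamma x}\,dx.
\]
Note that $|P(z)|\le C(s^4+|z|^2)$. Theorem~\ref{thm:lattice} follows from
the next two propositions.

\begin{proposition}
We have $J\ge-C$.
\end{proposition}
\begin{proof}
The terms with $k\ge1$ in \eqref{eq:smooth} are nonnegative. By
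Lemma~\ref{lem:growth}, for $x\ge0$,
\begin{equation}\label{eq:almost}
\widetilde\Omega(x)\ge-Cs^{-4}\sum_{j\ge0}e^{C\sqrt j-c(x+j)^{3/4}}
\ge-Cs^{-4}(1+x)^{-2}.
\end{equation}
We majorize $(1+x)^{-2}$ by a polynomial. Choose an odd $n\in[s/4,s/2]$, put
$N=16As^2$, and let $t(x)$ be the Chebyshev polynomial of degree $n$
evaluated at $1-2x/N$. Then
\[
H(x)=\Bigl(\frac{1-t(x)/t(-1)}{1+x}\Bigr)^2
\]
is a polynomial of degree at most $s-2$. As $n$ is odd, $t\le1$ on
$[0,\infty)$, while $t(-1)\ge1+2n^2/N\ge1+c$. Moreover $|t|\le1$ on $[0,N]$,
and $|t(x)|\le(4x/N)^n\le e^{\gamma x/4}$ for $x\ge N$. Hence
\[
c(1+x)^{-2}\le H(x)\le4(1+x)^{-2}e^{\gamma x/2}\qquad(x\ge0).
\]
By \eqref{eq:almost}, Lemma~\ref{lem:laguerre}(a) applies to
$(\widetilde\Omega+Cs^{-4}H)e^{-\gamma x}$ for a suitable $C$. It gives
\[
J\ge-Cs^{-4}\int_0^\infty\frac{s^4+x^2}{(1+x)^2}\,e^{-\gamma x/2}\,dx\ge-C.
\qedhere
\]
\end{proof}

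\begin{proposition}
We have $J=S+O(1)$.
\end{proposition}
\begin{proof}
By Fubini's theorem, $J=\int\kappa(y)I(y)\,dy$, where
\[
I(y)=\int_0^\infty P(x)\Omega(x-y)e^{-\gamma x}\,dx
=e^{-\gamma y}\int_{-y}^\infty P(x+y)f(x)\,dx.
\]
Lemma~\ref{lem:growth} and the inequality $C\sqrt x\le\gamma x/2+C'/\gamma$
give $|I(y)|\le Ce^{Cs+C\sqrt{|y|}}$. For $|y|>s^2$ this is at most
$Ce^{C\sqrt{|y|}}$, so that range contributes $O(1)$ to $J$.

Now let $|y|\le s^2$, so that $\gamma|y|\le A\sqrt{|y|}$, and put
$u(z)=P(z+y)f(z)$. For $\re z\ge-s^2$ we have
$|e^{-\gamma z}|\le e^{A\sqrt{|z|}}$. Lemma~\ref{lem:growth} then gives
$|u(z)|\le Ce^{C\sqrt{|z|}}$ in this half-plane, uniformly in $y$.
Consequently $|\int_{-y}^0u\,dx|\le Ce^{C\sqrt{|y|}}$. The Abel--Plana
formula, with Cauchy's estimate for $u'$ near the origin, gives
\[
\sum_{j\ge1}u(j)-\int_0^\infty u\,dx
=-\frac{u(0)}2+i\int_0^\infty\frac{u(it)-u(-it)}{e^{2\pi t}-1}\,dt=O(1).
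\]
Put $S_0=\sum_{j\ge1}f(j)$ and $S_1=\sum_{j\ge1}(j-M)f(j)$. We have shown
that
\[
I(y)=e^{-\gamma y}\bigl(S+2yS_1+y^2S_0\bigr)+O\bigl(e^{C\sqrt{|y|}}\bigr)
\qquad(|y|\le s^2).
\]
The hypotheses and the Cauchy--Schwarz inequality give $S=O(s^2)$,
$S_1=O(s)$ and $S_0\le1$. Since $\kappa$ is even and $\gamma\le A/s$, the
integrals over $|y|\le s^2$ satisfy
\[
\int\kappa e^{-\gamma y}\,dy=1+O(s^{-2}),\qquad
\int y\kappa e^{-\gamma y}\,dy=O(s^{-1}),\qquad
\int y^2\kappa e^{-\gamma y}\,dy=O(1).
\]
Multiplying by $\kappa$ and integrating, we obtain $J=S+O(1)$.
\end{proof}

\end{document}
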